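\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\A{\mathbb{A}}
\def\ind{\mathbf{1}}

\title{\Large\bf A first-jump proof of the Gupta--Khammash sensitivity
formula for stochastic chemical reaction networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gupta and Khammash expressed the parameter sensitivity of a stochastic
chemical reaction network as an expectation over unperturbed trajectories,
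and several unbiased estimators rest on their formula. Their proof couples
the nominal process to a perturbed one and analyzes the time at which the two
separate. In this paper we give a short proof that uses only the law of the
first jump. The difference quotient of the expected output solves a renewal
equation, and iterating this equation produces the sum over jump times that
appears in the formula. One elementary inequality justifies every limit, so
no coupling, martingale or truncation is needed. The propensities may grow
polynomially, may vanish at the nominal parameter, and need not be twice
differentiable. We also show that the linear growth bound in the hypotheses
has to be understood locally uniformly in the parameter, as it is in the
original proof, and we determine what remains true without this uniformity.
\end{abstract}

\section{Introduction}

When molecules are few, the state of a chemical reaction network is commonly
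modeled by a Markov jump process on $\N_0^d$ that records the copy numbers of
its $d$ species. There are $K$ reactions. In state $x$, reaction $k$ fires at
rate $\lambda_k(x,\theta)$ and moves the process to $x+\zeta_k$, where
$\zeta_k\in\Z^d$ and $\theta$ is a real parameter. Write $X_\theta$ for this
process. The sensitivity of an output $f:\N_0^d\to\R$ at time $T\ge0$ is
\begin{align}\label{sens}
S_\theta(f,T)=\frac{\partial}{\partial\theta}\E\big(f(X_\theta(T))\big).
\end{align}
Finite difference estimators of this quantity are biased \cite{DA}, and the
Girsanov estimator \cite{PA} cannot be used when $\theta$ is a rate constant
equal to zero. Gupta and Khammash \cite[Theorem 2.3]{GK} found an exact
formula for \eqref{sens} that covers this case too. It underlies the unbiased
methods of \cite{GK,PPA,GRK}.

The proof in \cite{GK} starts from moment bounds, obtained by stopping and
Gronwall's inequality. It then joins $X_\theta$ and $X_{\theta+h}$ by the
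coupling of \cite{DA}, applies Dynkin's formula to both, and decomposes their
difference according to when and through which reaction they separate. Each
term of the resulting infinite series is expanded in $h$. The later work on
multiscale networks \cite{GKmulti} also proceeds by coupling, and the integral
form of the formula in \cite{GRK} is deduced from the theorem of \cite{GK}.

A second route is to perturb the generator. For finite state spaces or bounded
rates this is the classical Duhamel formula (see \cite{HLLP} and
\cite[Section 5]{DD} for sensitivity results in these settings). Wang, Blanchet
and Glynn \cite{WBG} prove an analogous formula for jump diffusions with
Lipschitz coefficients, assuming that the expected output is a classical
solution of the backward equation with polynomial growth. Badolle, Gupta and
Khammash \cite{BGK} give an informal derivation by the adjoint state method and
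point out the connection with reaction networks. With unbounded propensities,
the usual way to make this route rigorous needs moment bounds and a
time-dependent Dynkin formula, with its localization and uniform integrability
arguments. It yields a time integral, which must still be turned into a
convergent sum over jumps.

Our aim is a complete proof that needs none of this machinery. Let $Q$ be the
operator that advances the process by one jump while keeping track of the
remaining time. The difference quotient $w$ of the expected output satisfies a
renewal equation $w=G+Qw$. Hence $w=\sum_i Q^iG$, and this series is already
the expectation of a sum over the jump times of the unperturbed process. The
only estimate is a bound on $\sum_i Q^i$ (Lemma \ref{lem}). It gives at once
non-explosion, the moments, the vanishing of the remainder $Q^nw$, the
dominating function for the limit, and the integrability of the estimator.

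The ingredients have a history. Iterating the backward equation over the number
of jumps goes back to Feller \cite{Feller}; see \cite[Section 2.8]{Norris}. The
closest earlier argument that we know is that of Rhee and Glynn
\cite[Section 3]{RG} for discrete-time chains. They subtract two first-step
equations and bound the potential kernel by a telescoping Lyapunov inequality,
and we use both ideas. Their Theorem 3.1 requires the perturbed kernels to be
absolutely continuous with respect to the nominal one, which excludes a rate
constant equal to zero. We subtract the backward differential equations
instead, so the kernel $Q$ is never differentiated and the terms of the formula
appear directly. The holding-time identity in our last step is the one used in
\cite{GRK} to pass in the opposite direction. What we contribute is the
reduction of the whole theorem to one renewal equation and one inequality. No
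result from these works is assumed.

Section 2 states the theorem and examines its hypotheses. Section 3 contains
the proofs, and Section 4 closes the paper with some remarks.

\section{The Main Result}

Let $I$ be a bounded interval of positive length that contains the nominal
value $\theta$. If $\theta$ is an endpoint, derivatives are one-sided. For
$\xi\in I$ put
\begin{align*}
\lambda_0(x,\xi)=\sum_{k=1}^K\lambda_k(x,\xi),\qquad
\A_\xi f(x)=\sum_{k=1}^K\lambda_k(x,\xi)\,\Delta_{\zeta_k}f(x),
\end{align*}
where $\Delta_\zeta f(x)=f(x+\zeta)-f(x)$. The process $X_\xi$ with generator
$\A_\xi$ stays in state $x$ for an exponential time of rate $\lambda_0(x,\xi)$,
fires reaction $k$ with probability $\lambda_k(x,\xi)/\lambda_0(x,\xi)$, and
starts afresh. Its jump times, meaning the times at which a reaction fires, are
$\sigma_1,\sigma_2,\dots$. We set $\sigma_0=0$, and $\sigma_i=\infty$ if there
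are fewer than $i$ jumps. A subscript on $\P_x$ or $\E_x$ indicates the initial
state. Finally, let $\|\cdot\|$ be the $1$-norm, let $V(x)=1+\|x\|$, and let $P$
be the set of those $k$ for which the entries of $\zeta_k$ have a positive sum.

\begin{condition}\label{cond:f}
The function $f:\N_0^d\to\R$ has polynomial growth, that is, $|f|\le CV^m$ for
some constant $C$ and some integer $m\ge0$.
\end{condition}

\begin{condition}\label{cond:prop}
There are constants $L,C_\lambda>0$ and an integer $r\ge1$ such that the
following hold for all $k=1,\dots,K$, $x\in\N_0^d$ and $\xi\in I$.
\begin{itemize}
\item[(A)] $\lambda_k(x,\cdot)$ is differentiable at $\theta$.
\item[(B)] $\lambda_k(x,\theta)\le LV(x)^r$ and
$|\lambda_k(x,\xi)-\lambda_k(x,\theta)|\le L|\xi-\theta|V(x)^r$.
\item[(C)] $\lambda_k(x,\xi)=0$ whenever $x+\zeta_k\notin\N_0^d$.
\item[(D)] $\sum_{j\in P}\lambda_j(x,\xi)\le C_\lambda V(x)$.
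\end{itemize}
\end{condition}

In \cite{GK}, each $\lambda_k(x,\cdot)$ is assumed twice continuously
differentiable, and $\lambda_k(\cdot,\theta)$,
$\partial_\theta\lambda_k(\cdot,\theta)$ and the supremum of
$|\partial_\theta^2\lambda_k(\cdot,\xi)|$ over $\xi$ near $\theta$ are assumed
to have polynomial growth. By Taylor's theorem this implies (A) and (B) on a
small interval $I$. Parts (C) and (D) are written in \cite{GK} for $\xi=\theta$.
Part (C) is needed near $\theta$ for \eqref{sens} to have a meaning. Part (D) is
used near $\theta$ in the proof in \cite{GK}, which applies the moment bound to
$X_{\theta+h}$ and lets $h\to0$ by dominated convergence. We return to this
point after the theorem.

By (C), any term below that involves a state $x+\zeta_k\notin\N_0^d$ has
coefficient zero, and such terms are omitted. Following \cite{GK}, define
$\Psi_\xi(x,f,t)=\E_x\big(f(X_\xi(t))\big)$ and
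\begin{multline}\label{defR}
R_\theta(x,f,t,k)\\
=\int_0^t\big(\Psi_\theta(x+\zeta_k,f,s)-\Psi_\theta(x,f,s)
-\Delta_{\zeta_k}f(x)\big)\,e^{-\lambda_0(x,\theta)(t-s)}\,ds .
\end{multline}

\begin{theorem}[Gupta and Khammash]\label{thm}
Assume Conditions \ref{cond:f} and \ref{cond:prop}, let $T\ge0$, and start
$X_\theta$ at $x_0\in\N_0^d$. Then the random variable
\begin{multline}\label{formula}
s_\theta(f,T)=\sum_{k=1}^K\bigg(\int_0^T
\partial_\theta\lambda_k(X_\theta(t),\theta)\,
\Delta_{\zeta_k}f(X_\theta(t))\,dt\\
+\sum_{i\ge0:\,\sigma_i<T}\partial_\theta\lambda_k(X_\theta(\sigma_i),\theta)\,
R_\theta(X_\theta(\sigma_i),f,T-\sigma_i,k)\bigg)
\end{multline}
is integrable, the map $\xi\mapsto\Psi_\xi(x_0,f,T)$ is differentiable at
$\theta$, and its derivative is
\begin{align*}
S_\theta(f,T)=\E\big(s_\theta(f,T)\big).
\end{align*}
\end{theorem}

The rest of this section explains why (D) is stated with one constant for all
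$\xi\in I$. It is not needed for the proof of the theorem. We first show that
the theorem is false if the constant may depend on $\xi$, and in particular if
(D) is imposed only at $\theta$.

\begin{example}\label{ex}
Take $d=K=1$, $\zeta_1=1$, $x_0=1$, $f(x)=x$, $\theta=0$ and $T>0$. Let
$\phi\ge0$ be smooth, zero outside $(1,2)$, and equal to $1$ at $3/2$. For
integers $N_j\ge1$ to be chosen, set
\begin{align*}
\lambda_1(x,\xi)=x^2\sum_{j\ge1}8^{-j}\phi(2^j\xi)\,\ind_{\{x<N_j\}} .
\end{align*}
This is twice continuously differentiable in $\xi$, and it and its first two
derivatives are bounded by a constant times $x^2$. For each $\xi$ at most one
term is nonzero, so $\lambda_1(\cdot,\xi)$ has finite support. Thus the
hypotheses of \cite{GK}, read literally, hold at every parameter value.

At $\xi_j=3\cdot2^{-j-1}$ we have a pure birth process with rates $8^{-j}x^2$,
stopped at $N_j$. Let $H_1,H_2,\dots$ be independent exponential variables with
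these rates, and let $p_j=\P(\sum_{x\ge1}H_x\le T)$. Then $p_j>0$. Indeed, the
means are summable, so some tail of the series is below $T/2$ with positive
probability, and so, independently, is the finite sum that precedes it. Choose
$N_j\ge j/p_j$. Then $\E(X_{\xi_j}(T))\ge N_jp_j\ge j$, while $\xi_j\to0$ and
$X_0\equiv1$. The expected output is not even continuous at $0$.
\hfill$\square$
\end{example}

The failure comes from rare excursions of the perturbed process to very large
states. The next result shows that nothing else can go wrong, and so identifies
all the cases in which the literal statement is true.

\begin{corollary}\label{cor}
Keep the hypotheses of Theorem \ref{thm}, but assume (D) only for $\xi=\theta$.
Start $X_{\theta+h}$ at $x_0$, continue it in any way after a possible
explosion, and let $\tau_h$ be the first time at which
$|h|V(X_{\theta+h}(t))^r>1$. Then $\P(\tau_h\le T)=O(|h|^n)$ for every $n$, and
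\begin{align}\label{local}
\E\big(f(X_{\theta+h}(T))\ind_{\{\tau_h>T\}}\big)
=\Psi_\theta(x_0,f,T)+h\,\E\big(s_\theta(f,T)\big)+o(h).
\end{align}
Hence the conclusion of Theorem \ref{thm} holds if and only if
$\E\big(f(X_{\theta+h}(T))\ind_{\{\tau_h\le T\}}\big)=o(h)$. This is the case if
$f$ is bounded, or if $\E\big(|f(X_{\theta+h}(T))|^{1+\delta}\big)$ stays bounded
as $h\to0$ for some $\delta>0$.
\end{corollary}

\section{Proof of the main result}

We work with measurable functions $v(x,t)$ on $\N_0^d\times[0,T]$. A function of
$x$ alone is regarded as constant in $t$, and polynomial growth is meant
uniformly in $t$. Define the positive linear operators
\begin{align*}
Q_\xi v(x,t)=\sum_{k=1}^K\lambda_k(x,\xi)\int_0^t
e^{-\lambda_0(x,\xi)(t-s)}\,v(x+\zeta_k,s)\,ds,
\qquad U_\xi=\sum_{i\ge0}Q_\xi^i .
\end{align*}
From state $x$, the first jump occurs in $ds$ and is due to reaction $k$ with
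probability $\lambda_k(x,\xi)e^{-\lambda_0(x,\xi)s}\,ds$. This gives the case
$i=1$ of
\begin{align}\label{Qi}
Q_\xi^iv(x,t)=\E_x\big(v(X_\xi(\sigma_i),t-\sigma_i)\ind_{\{\sigma_i\le t\}}\big),
\end{align}
and the general case follows by induction, because the process starts afresh at
each jump. So $U_\xi v(x,t)$ is the expected sum of $v$ over the jump times in
$[0,t]$. The following lemma is our only estimate.

\begin{lemma}\label{lem}
Assume Condition \ref{cond:prop}. For each integer $m\ge0$ there is a constant
$C_m$ such that, for all $\xi\in I$, $x\in\N_0^d$ and $t\le T$,
\begin{align*}
U_\xi V^m(x,t)=\E_x\bigg(\sum_{i\ge0:\,\sigma_i\le t}V(X_\xi(\sigma_i))^m\bigg)
\le C_mV(x)^{m+r}.
\end{align*}
\end{lemma}

\begin{proof}
Put $p=m+r$ and $q=\max_k\|\zeta_k\|$, and write $\lambda_k$ for
$\lambda_k(x,\xi)$. By (C), a reaction outside $P$ cannot increase $V$. A
reaction in $P$ increases $V^p$ by at most $(V+q)^p-V^p\le(1+q)^pV^{p-1}$. So,
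with $c=1+C_\lambda(1+q)^p$, part (D) gives
\begin{align*}
\sum_{k=1}^K\lambda_kV(x+\zeta_k)^p\le(\lambda_0+c-1)V(x)^p .
\end{align*}
Let $W(x,t)=e^{ct}V(x)^p$. Since
$\int_0^te^{-\lambda_0(t-s)}e^{cs}\,ds\le e^{ct}/(\lambda_0+c)$, we get
\begin{align*}
Q_\xi W\le W-\frac{W}{\lambda_0+c}.
\end{align*}
By (B), $\lambda_0+c\le bV^r$ for a constant $b$ independent of $\xi$. Therefore
$V^m\le b(W-Q_\xi W)$. Apply $Q_\xi^i$ and sum over $i<n$. The right side
telescopes to $b(W-Q_\xi^nW)\le be^{cT}V^p$, and we let $n\to\infty$.
\end{proof}

The case $m=0$ says that the expected number of jumps in $[0,T]$ is finite, so
$X_\xi$ does not explode. Hence $X_\xi(t)$ is one of the states
$X_\xi(\sigma_i)$ with $\sigma_i\le t$. It follows that
$u_\xi(x,t):=\Psi_\xi(x,f,t)$ satisfies $|u_\xi|\le U_\xi|f|$, and so has
polynomial growth uniformly in $\xi\in I$.

\begin{proof}[Proof of Theorem \ref{thm}]
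Write $Q=Q_\theta$, $U=U_\theta$ and
\begin{align*}
Jv(x,t)=\int_0^te^{-\lambda_0(x,\theta)(t-s)}\,v(x,s)\,ds .
\end{align*}

\emph{Step 1: the renewal equation.} Conditioning on the first jump gives
\begin{align*}
u_\xi(x,t)=e^{-\lambda_0(x,\xi)t}f(x)+Q_\xi u_\xi(x,t).
\end{align*}
As each $u_\xi(y,\cdot)$ is bounded, this equation shows that $u_\xi$ is
continuous in $t$, and then that it is continuously differentiable with
$\partial_tu_\xi=\A_\xi u_\xi$. For $\xi\ne\theta$ let
\begin{align*}
w_\xi=\frac{u_\xi-u_\theta}{\xi-\theta},\qquad
g_\xi(x,t)=\sum_{k=1}^K
\frac{\lambda_k(x,\xi)-\lambda_k(x,\theta)}{\xi-\theta}\,
\Delta_{\zeta_k}u_\xi(x,t).
\end{align*}
Subtracting the equations for $u_\xi$ and $u_\theta$, we find
$\partial_tw_\xi=\A_\theta w_\xi+g_\xi$, that is,
\begin{align*}
\big(\partial_t+\lambda_0(x,\theta)\big)w_\xi(x,t)
=g_\xi(x,t)+\sum_{k=1}^K\lambda_k(x,\theta)\,w_\xi(x+\zeta_k,t).
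\end{align*}
Since $w_\xi(x,0)=0$, the integrating factor $e^{\lambda_0(x,\theta)t}$ turns this
into $w_\xi=Jg_\xi+Qw_\xi$. By iteration,
$w_\xi=\sum_{i<n}Q^iJg_\xi+Q^nw_\xi$. For fixed $\xi$ the function $w_\xi$ has
polynomial growth, so $\sum_nQ^n|w_\xi|<\infty$ by Lemma \ref{lem}. In particular
$Q^nw_\xi\to0$, and
\begin{align}\label{exact}
w_\xi=UJg_\xi .
\end{align}

\emph{Step 2: the limit.} By (B) and the uniform growth of $u_\xi$, there are $C$
and $m$ such that $|g_\xi|\le CV^m$ for all $\xi\neq\theta$. The map
$v\mapsto UJv(x,t)$ is integration against a positive measure, and
$UJV^m\le T\,UV^m<\infty$ by Lemma \ref{lem}. So \eqref{exact} shows that
$w_\xi(x,t)$ is bounded in $\xi$, and therefore $u_\xi\to u_\theta$ pointwise as
$\xi\to\theta$. Together with (A), this gives
\begin{align*}
g_\xi(x,t)\longrightarrow
g(x,t):=\sum_{k=1}^K\partial_\theta\lambda_k(x,\theta)\,
\Delta_{\zeta_k}u_\theta(x,t).
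\end{align*}
By dominated convergence in \eqref{exact}, the sensitivity exists and
\begin{align}\label{limit}
S_\theta(f,T)=UJg(x_0,T).
\end{align}

\emph{Step 3: the two terms of the formula.} Write $g=a+(g-a)$, where
$a(x)=\sum_k\partial_\theta\lambda_k(x,\theta)\Delta_{\zeta_k}f(x)$. The
definition \eqref{defR} says precisely that
\begin{align*}
J(g-a)(x,t)=\sum_{k=1}^K\partial_\theta\lambda_k(x,\theta)\,R_\theta(x,f,t,k).
\end{align*}
This vanishes at $t=0$. So, by \eqref{Qi}, $UJ(g-a)(x_0,T)$ is the expectation of
the sum over jump times in \eqref{formula}. Next, since
$\P_x(\sigma_1>s)=e^{-\lambda_0(x,\theta)s}$, we have
$Ja(x,t)=a(x)\,\E_x(\sigma_1\wedge t)$. Restarting the process at each $\sigma_i$
gives
\begin{align*}
UJa(x_0,T)
&=\E\bigg(\sum_{i\ge0:\,\sigma_i\le T}a(X_\theta(\sigma_i))\,
\big((\sigma_{i+1}\wedge T)-\sigma_i\big)\bigg)\\
&=\E\bigg(\int_0^Ta(X_\theta(t))\,dt\bigg),
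\end{align*}
which is the expectation of the integral in \eqref{formula}. As $a$ and $g$ have
polynomial growth, Lemma \ref{lem} shows that both random sums converge absolutely
in $L^1$. Thus $s_\theta(f,T)$ is integrable, and \eqref{limit} is its expectation.
\end{proof}

\begin{remark}
The computation for $a$ applies equally to $g$, because
$Jg(x,t)=\E_x\big(\int_0^{\sigma_1\wedge t}g(x,t-s)\,ds\big)$. Hence \eqref{limit}
also gives the integral formula of \cite{GRK}, namely
$S_\theta(f,T)=\E\big(\int_0^Tg(X_\theta(t),T-t)\,dt\big)$.
\end{remark}

It remains to deduce the supplementary statement of Section 2.

\begin{proof}[Proof of Corollary \ref{cor}]
Let $\tilde\lambda_k(x,\theta+h)$ equal $\lambda_k(x,\theta+h)$ if
$|h|V(x)^r\le1$, and $\lambda_k(x,\theta)$ otherwise. These propensities satisfy
(A), (B) and (C). They differ from $\lambda_k(x,\theta)$ by at most $L$, so they
satisfy (D) on all of $I$ with constant $C_\lambda+KL$. Their values and
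derivatives at $\theta$ are those of $\lambda_k$. By Theorem \ref{thm}, for the
associated process $\tilde X_{\theta+h}$ the expectation
$\E\big(f(\tilde X_{\theta+h}(T))\big)$ equals the right side of \eqref{local}.

The two processes have the same rates on the finite set $\{x:|h|V(x)^r\le1\}$, so
we may take them equal up to and including time $\tau_h$. Let
$M=\sup_{t\le T}V(\tilde X_{\theta+h}(t))$. By Lemma \ref{lem}, each moment of $M$
is bounded uniformly in $h$. On $\{\tau_h\le T\}$ we have $|h|M^r>1$. With
$|f|\le CV^m$, it follows that for every $n$
\begin{align*}
\E\Big(\big(1+|f(\tilde X_{\theta+h}(T))|\big)\ind_{\{\tau_h\le T\}}\Big)
\le(1+C)\,|h|^n\,\E\big(M^{m+nr}\big)=O(|h|^n).
\end{align*}
This proves \eqref{local} and the bound on $\P(\tau_h\le T)$. The equivalence is
immediate from \eqref{local}, and the two sufficient conditions follow from
H\"older's inequality.
\end{proof}

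\section{Conclusions and Future Work}

The sum over jump times in the Gupta--Khammash formula is the series solution of a
renewal equation, and $R_\theta$ is the effect of the integrating factor over one
holding time. The same holds before any limit is taken: by \eqref{exact}, each
finite difference is exactly such a sum along the unperturbed process. Once this is
seen, the theorem follows from Lemma \ref{lem} and dominated convergence.

Part (D) of Condition \ref{cond:prop} entered the proof of the theorem only through
the inequalities $\A_\xi V^p\le(c-1)V^p$. It would be interesting to know how far
the argument extends with other Lyapunov functions, for instance to networks with
outputs of exponential growth.

\end{document}
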